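\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tD}{\tilde D}
\newcommand{\pto}{\xrightarrow{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Equilibrium fluctuations for JSQ($d_n$)]{Equilibrium Fluctuations and Slow Time Scales for Supermarket Models with Growing Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K25, 60F17, 90B22}
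\keywords{power of choice, heavy traffic, interchange of limits, positive association, stochastic averaging}

\begin{abstract}
Jobs arrive at rate $n\lambda_n$ to $n$ unit rate servers, and each job joins the shortest of $d_n$ sampled queues. For $d_n\to\infty$ and suitable $\lambda_n\to1$, Bhamidi, Budhiraja and Dewaskar found three diffusion limits, on bounded time intervals and at scale $n^{-1/2}$, for the occupancy process near its fixed point. We classify the fluctuations, in equilibrium and on the relaxation time scale, for all sequences with $d_n\to\infty$, $\lambda_n\to1$ and $n(1-\lambda_n)\gg k_n^2$, where $k_n=o(\log n)$ is the typical queue length. In one part of this range the stationary laws converge at scale $n^{-1/2}$ to the invariant laws of those three diffusions. Everywhere else the fluctuations are larger, and the number of jobs converges on a longer time scale to a one dimensional diffusion with an explicit invariant law. The laws that occur include the Gaussian, exponential, Gamma and Halfin--Whitt laws, and the law with density proportional to $p^y/\Gamma(y)$. The results cover every fixed point of the critical fluid limit, and every growth rate of $d_n$ in the Halfin--Whitt regime.
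\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long time behavior of randomized load balancing in heavy traffic, when the number of sampled queues grows with the system. There are $n$ servers, each with its own queue. Jobs arrive in a Poisson stream of rate $n\lambda_n$ and have independent exponential service requirements of mean one. A job inspects $d_n\le n$ queues, drawn uniformly without replacement, and enters a shortest one. This is the supermarket model, or $JSQ(d_n)$. Its state is $G_n=(G_{n,i})_{i\ge1}$, where $G_{n,i}$ is the fraction of queues holding at least $i$ jobs. The drift of $G_n$ vanishes at a single point $\mu_n$, the \emph{near fixed point}. When $d_n\to\infty$ and $\lambda_n\to1$, the fluid limit has a continuum of fixed points $f_k^\gamma=e_1+\dots+e_k+\gamma e_{k+1}$, $\gamma\in[0,1)$, and $\mu_n$ may approach any of them or escape to infinity.

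Bhamidi, Budhiraja and Dewaskar \cite{BBD}, extending \cite{EG,MBLW}, proved diffusion limits for
\[
Z_n=\sqrt n\,(G_n-\mu_n).
\]
The limit is linear if $d_n\ll\sqrt n$, has an exponential drift if $d_n\sim c\sqrt n$, and is reflected if $d_n\gg\sqrt n$. Their theorems leave two questions open. First, they restrict $\lambda_n$, so that $\mu_n\to f_k^0$ for a fixed $k$, with $k=1$ unless $d_n\ll\sqrt n$. Second, they concern bounded time intervals. As noted in \cite{VCM}, neither the steady state of the limits nor the interchange of the limits $n\to\infty$ and $t\to\infty$ is addressed.

The equilibrium results available for growing $d_n$ are bounds. Concentration of the queue lengths is proved in \cite{BL,BFL,VCM}, and moment estimates for finite buffers in \cite{LY1,LY2}. Limits in distribution are known at the two ends of the range of $d_n$. For $d_n=n$, Braverman \cite{Br} proved the interchange of limits in the Halfin--Whitt regime. Zhao, Banerjee and Mukherjee \cite{ZBM} obtained a Bessel process with drift and a Gamma law when $1-\lambda_n$ is of order $n^{-a}$, $1/2<a<1$. You \cite{You} recently extended both results to a class of policies that always use an idle server when there is one, and treated all loads with $1\ll n(1-\lambda_n)\ll\sqrt n$ as well as constant $n(1-\lambda_n)$. That class contains $JSQ(d_n)$ only if $d_n=n$. For fixed $d$, stationary limit theorems are given by Graham \cite{Gr} for fixed $\lambda<1$ and by Kalimulina \cite{Ka} for $1-\lambda_n=1/n$.

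Our aim is to answer both questions for arbitrary $d_n\to\infty$. We assume only that $\lambda_n\to1$ and that the spare capacity $n(1-\lambda_n)$ is much larger than the square of the typical queue length. There is then a dichotomy. In the \emph{fast case} the system relaxes in time of order one. Theorem \ref{thm:fast} proves the interchange of limits there, in all three regimes of \cite{BBD}. In the \emph{slow case}, which comprises all other parameters, the stationary laws of $Z_n$ are not tight. Theorem \ref{thm:slow} identifies the correct space and time scales, the limiting diffusion and its invariant law. Apart from the case $d_n=n$, which is known at the loads treated in \cite{Br,ZBM,You}, we know of no earlier version of these limit theorems.

We now comment on the proofs. By a theorem of Harris \cite{Ha}, the stationary law of $G_n$ is positively associated. This gives a sign to every unwanted term in two quadratic balance identities, and yields covariance bounds for all parameters (Lemma \ref{lem:cov}). These bounds allow us to linearize the drift below the typical queue length. The low levels are then removed by a geometrically weighted corrector; related weighted sums appear in \cite{BL,BFL,Ka}. The high levels are controlled by a logarithmic Lyapunov function. One slow and one fast variable remain, and we average out the latter by the occupation measure method of Kurtz \cite{Ku}. Nonstationary initial states are handled by the contractive coupling familiar from \cite{LM}, applied as in \cite{Ka} to a conditioned stationary system.

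\subsection{Organization of the paper}
The results are stated in Section \ref{sec:main}. Sections \ref{sec:rep}--\ref{sec:est} develop the tools, and Sections \ref{sec:slow} and \ref{sec:fast} prove the two theorems. Deterministic computations are collected in Appendix \ref{app}.

\subsection{Notation and setup}
We write $e_j$ for the unit vectors of $\ell_1$, $x^\pm=\max(\pm x,0)$, and $a_n\ll b_n$ for $a_n/b_n\to0$. Convergence in distribution and in probability are denoted by $\Rightarrow$ and $\pto$. Processes are viewed in the Skorohod space on $[0,\infty)$, and \emph{C-tight} means tight with continuous limit points. UI stands for uniformly integrable. The letter $C$ denotes constants that depend neither on $n$ nor on a level index $j$. In proofs we often drop the subscript $n$, and inequalities are asserted for large $n$.

\section{Main Results}\label{sec:main}

We first recall the centering introduced in \cite{BBD}.

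\begin{definition}
For $x\in\R$ let $\beta_n(x)=\prod_{i=0}^{d_n-1}\big(\frac{x-i/n}{1-i/n}\big)^+$. The near fixed point is given by $\mu_{n,1}=\lambda_n$ and $\mu_{n,i+1}=\lambda_n\beta_n(\mu_{n,i})$.
\end{definition}

Put $\ep_n=1-\lambda_n>0$ and
\[
k_n=\min\{k\ge1:\ep_nd_n^k\ge1\},\qquad u_n=\ep_nd_n^{k_n}.
\]
Our standing assumption is
\begin{equation}\label{eq:A}
d_n\to\infty,\qquad \ep_n\to0,\qquad n\ep_n/k_n^2\to\infty .
\end{equation}
The last condition holds whenever $n\ep_n\ge(\log n)^2$. It reduces to $n\ep_n\to\infty$ if $k_n$ is bounded, or if $d_n\ge n^\delta$ for some $\delta>0$. The fluctuations are governed by
\[
\rho_n=\frac{n\mu_{n,k_n}}{d_n^{k_n+1}},\qquad p_n=\frac{n\mu_{n,k_n+1}}{d_n^{k_n}},\qquad L_n=\min\{\log(1/p_n),u_n\}.
\]

\begin{definition}\label{def:reg}
We distinguish three regimes, each with a scale $\sigma_n$ and a constant $\kappa\in[0,\infty)$.
\begin{itemize}
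\item[(G)] Either $\rho_n+p_n\to\infty$, or $p_n\to0$ and $\rho_nL_n^2\to\infty$. Moreover $\rho_n/(\rho_n+p_n)\to\kappa$. Here $\sigma_n=d_n^{k_n}\sqrt{\rho_n+p_n}$.
\item[(E)] $p_n\to p\in(0,\infty)$ and $\rho_n\to\kappa$. Here $\sigma_n=d_n^{k_n}$.
\item[(R)] $p_n\to0$ and $\rho_nL_n^2\to\kappa$. Here $\sigma_n=d_n^{k_n}/L_n$.
\end{itemize}
A sequence in one of these regimes is \emph{fast} if $k_n\equiv1$ and $\kappa>0$. It is \emph{slow} if $k_n\ge2$ for all $n$, or if $k_n\equiv1$ and $\kappa=0$.
\end{definition}

Every sequence satisfying \eqref{eq:A} has a subsequence that is fast or slow, so the two theorems below are exhaustive. Let $T_n=\sigma_n^2/n$. We will see that $T_n\to\infty$ exactly in the slow case. The scaled number of jobs is
\[
Y_n(t)=\frac n{\sigma_n}\sum_{i\ge1}\big(G_{n,i}(T_nt)-\mu_{n,i}\big).
\]
Let $y_*=-p$ in (E) with $\kappa=0$, let $y_*=0$ in (R) with $\kappa=0$, and let $y_*=-\infty$ otherwise. In the slow case define $\phi$ on $J=(y_*,\infty)$ by the following table, where $\psi=\Gamma'/\Gamma$.
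\[
\begin{array}{c|l|l}
 & k_n\ge2 & k_n\equiv1,\ \kappa=0\\ \hline
\text{(G)} & \phi(y)=y & \phi(y)=y\\
\text{(E)} & \phi=\text{the inverse of }x\mapsto\kappa x+p(e^x-1) & \phi(y)=\psi(y+p)-\log p\\
\text{(R)} & \phi(y)=\min(y/\kappa,1),\text{ read as }1\text{ if }\kappa=0 & \phi(y)=1-1/y
\end{array}
\]
With $W$ a standard Brownian motion, consider the equation
\begin{equation}\label{eq:sde}
Y(t)=Y(0)-\int_0^t\phi(Y(s))\,ds+\sqrt2\,W(t)+\eta(t),\qquad Y(t)\in\bar J .
\end{equation}
Here $Y$ spends zero time at $y_*$, and $\eta$ is continuous, nondecreasing, starts at $0$ and increases only when $Y=y_*$. Since $\phi$ is nondecreasing, $|Y-Y'|$ is nonincreasing for two solutions driven by the same $W$. So solutions are pathwise unique. Existence from every point of $\bar J$ is classical; see \cite{Ce}. Let $\pi$ be the law on $J$ with density proportional to $\exp(-\int^y\phi)$, and put
\[
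\xi_n(y)=\kappa\phi(y)\,e_{k_n}+\big(y-\kappa\phi(y)\big)e_{k_n+1},
\]
with $\kappa\phi\equiv0$ if $\kappa=0$.

\begin{theorem}\label{thm:slow}
Suppose that \eqref{eq:A} holds and the sequence is slow.
\begin{enumerate}[(i)]
\item If $G_n$ is stationary, then $Y_n\Rightarrow Y$, the solution of \eqref{eq:sde} with $Y(0)\sim\pi$. Moreover
\begin{equation}\label{eq:ssc}
\Big\|\frac n{\sigma_n}\big(G_n(0)-\mu_n\big)-\xi_n(Y_n(0))\Big\|_1\pto0 .
\end{equation}
\item If instead $\|\frac n{\sigma_n}(G_n(0)-\mu_n)-\xi_n(y)\|_1\pto0$ for some $y\in\bar J$, then $Y_n\Rightarrow Y$, the solution of \eqref{eq:sde} with $Y(0)=y$. This applies with $y=0$ whenever $\|Z_n(0)\|_1$ is tight.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[(i)]
\item In (G), $\pi$ is standard normal. In (R) it is the Halfin--Whitt law \cite{HW} if $\kappa>0$. For $\kappa=0$ it is exponential if $k_n\ge2$ and Gamma$(2,1)$ if $k_n\equiv1$. In (E) with $k_n\equiv1$, $Y+p$ has density proportional to $p^y/\Gamma(y)$ on $(0,\infty)$.
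\item Let $\ep_n=a/d_n^k$ with $a>0$ and $d_n^k\ll n$. Then $\mu_n\to f_k^\gamma$ with $\gamma=e^{-a}$, a case not covered by \cite{BBD}. The limit is an Ornstein--Uhlenbeck process, with $\sigma_n^2\sim\gamma nd_n^k$ and $T_n\sim\gamma d_n^k$.
\item Let $\ep_n=\log(d_n/\alpha)/d_n^k\gg1/n$ with $\alpha>0$ and $k\ge2$, so that $p_n/\rho_n\to\alpha$. If $d_n^{k+1}\ll n$, the limit is Gaussian with $\sigma_n^2\sim(1+\alpha)nd_n^{k-1}$. The fluctuations of order $n^{-1/2}$ found in \cite{BBD} for these parameters are thus only an initial stage. If $n/d_n^{k+1}\to\kappa>0$ we are in (E), and if $d_n^{k+1}\gg n$ the limit law is exponential.
\item Without $n\ep_n\to\infty$ the stationary law of $G_n$ does not concentrate. Indeed, flow balance for the number of jobs $\mathcal N$ gives $\PP(\mathcal N=x+1)\ge\lambda_n\PP(\mathcal N=x)$, so all atoms of $\mathcal N$ are at most $\ep_n$. We do not treat the window $1\ll n\ep_n=O(k_n^2)$, which can occur only if $k_n\to\infty$.
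\end{enumerate}
\end{remark}

For the fast case, put $\alpha_n=\sqrt n\,(\ep_n-\log d_n/d_n)$ and consider the conditions
\begin{enumerate}[(a)]
\item $d_n\ll\sqrt n$ and $\beta_n'(\lambda_n)\to\alpha\in[0,\infty)$;
\item $d_n/\sqrt n\to c\in(0,\infty)$ and $\alpha_n\to\alpha\in(-\infty,\infty]$;
\item $d_n\gg\sqrt n$ and $\alpha_n\to\alpha\in(0,\infty]$.
\end{enumerate}
Up to subsequences, these describe exactly the fast case (Lemma \ref{lem:dict}). The corresponding diffusions of \cite{BBD} can be written as
\begin{equation}\label{eq:2d}
dZ_1=(Z_2-Z_1)\,dt-d\eta+\sqrt2\,dW,\qquad dZ_2=-Z_2\,dt+d\eta .
\end{equation}
Here $d\eta=\alpha Z_1dt$ in (a) and $d\eta=(ce^{c\alpha})^{-1}(e^{cZ_1}-1)dt$ in (b). In (c), $\eta$ is the Skorohod regulator that keeps $Z_1\le\alpha$. If $\alpha=\infty$ then $\eta=0$.

\begin{theorem}\label{thm:fast}
Let $d_n\to\infty$ and $\ep_n\to0$, and suppose that (a), (b) or (c) holds. Then \eqref{eq:2d} has a unique invariant law $\nu$. If $G_n$ is stationary, then $Z_n(0)\Rightarrow(Z_1,Z_2,0,\dots)$ in $\ell_1$, where $(Z_1,Z_2)\sim\nu$.
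\end{theorem}

The third theorem of \cite{BBD} also allows $\alpha=0$. That case is slow, so $\alpha>0$ is needed in (c). Together, the two theorems describe the Halfin--Whitt regime for every $d_n\to\infty$.

\begin{corollary}\label{cor:HW}
Let $\ep_n=b/\sqrt n$ with $b>0$, let $d_n\to\infty$, and put $\zeta_n=bd_n/\sqrt n-\frac12\log n+\log\log n$. Let $\mathcal N_n$ be the stationary number of jobs.
\begin{enumerate}[(i)]
\item If $\zeta_n\to-\infty$, then $(\mathcal N_n-n\|\mu_n\|_1)/(d_n^{k_n}\sqrt{\rho_n+p_n})\Rightarrow N(0,1)$.
\item If $\zeta_n\to\zeta\in\R$, then $(\mathcal N_n-n)/d_n$ converges to the law on $(0,\infty)$ with density proportional to $(2be^{-\zeta})^y/\Gamma(y)$.
\item If $1\ll\zeta_n\ll\log n$, then $\zeta_n(\mathcal N_n-n\lambda_n)/d_n\Rightarrow\mathrm{Gamma}(2,1)$.
\item If $\zeta_n/\log n\to a\in(0,\infty]$, then Theorem \ref{thm:fast}(c) applies with $\alpha=b-b/(1+2a)$.
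\end{enumerate}
\end{corollary}

\section{Poisson Representation and Positive Association}\label{sec:rep}

Write $Q_j=nG_{n,j}$ and $q_j=n\mu_{n,j}$, with $Q_0=q_0=n$. Let $f(x)=n\lambda\beta_n(x/n)$ and $F_j=f(Q_j)$, so that $q_{j+1}=f(q_j)$. The coordinate $Q_j$ increases by one at rate $F_{j-1}-F_j$ and decreases by one at rate $Q_j-Q_{j+1}$. Let $\cL$ be the generator of $Q$.

We construct $Q$ from independent Poisson clocks, two for each $r\in\{1,\dots,n\}$. The arrival clock has rate $f(r)-f(r-1)$ and increases the coordinate $j$ with $Q_j<r\le Q_{j-1}$. The service clock has rate one and decreases the coordinate $j\ge1$ with $Q_{j+1}<r\le Q_j$, if there is one. States are ordered coordinatewise.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[(i)]
\item For two copies driven by the same clocks, $\|Q(t)-Q'(t)\|_1$ is nonincreasing.
\item There is a unique stationary law, and under it $\|Q\|_1$ has all moments.
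\item Under this law, $\Cov(g(Q),h(Q))\ge0$ for square integrable increasing functions $g,h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q\le Q'$ and $Q_j=Q_j'$. A clock that increases $Q_j$ also increases $Q'_j$, and one that decreases $Q_j'$ also decreases $Q_j$. So the order is preserved. An arrival adds a job to both systems, and a service that is effective in $Q$ is effective in $Q'$. This proves (i) for ordered pairs. In general, compare with the copies started from $Q\wedge Q'$ and $Q\vee Q'$.

(ii) The chain is irreducible. Take $1<\vartheta<1/\lambda$. Since $F_j\le\lambda Q_j$,
\[
\cL\sum_{j\ge1}\vartheta^j\sum_{i\ge j}Q_i=\sum_{j\ge1}\vartheta^j(F_{j-1}-Q_j)\le\vartheta n-(1-\lambda\vartheta)\sum_{j\ge1}\vartheta^jQ_j .
\]
Foster's criterion gives positive recurrence and $\E\sum_j\vartheta^jQ_j<\infty$. So the longest queue has an exponential moment.

(iii) Harris's theorem \cite{Ha} states that a monotone Markov chain on a finite partially ordered set, all of whose jumps are between comparable states, preserves positive association. It applies to the chain in which increases of $Q_{M+1}$ are suppressed, started from the empty state. Now let $M\to\infty$ and then $t\to\infty$.
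\end{proof}

We refer to (iii) as \emph{association}. From now on $Q$ is stationary unless stated otherwise. Define
\[
z_j=Q_j-q_j,\quad \Delta_j=F_j-q_{j+1},\quad S_j=\sum_{i=1}^jz_i,\quad V_j=\sum_{i\ge j}z_i,\quad X=V_1 .
\]
These are all increasing functions of $Q$. The variable $V_j$ moves up at rate $F_{j-1}$ and down at rate $Q_j$. The variable $S_j$ moves up at rate $n\lambda-F_j$ and down at rate $Q_1-Q_{j+1}$. Hence
\begin{equation}\label{eq:drift}
\cL X=-z_1,\qquad \cL V_j=\Delta_{j-1}-z_j,\qquad \cL S_j=z_{j+1}-\Delta_j-z_1 .
\end{equation}
The total jump rate is at most $2n$, so $\E\cL g=0$ for every integrable $g$. In particular $\E z_1=0$ and $\E Q_j=\E F_{j-1}$. Let $S$ be one of the $S_j$ or $V_j$, with downward rate $c_S\in[0,n]$, and let $h$ be Lipschitz. Taking for $g$ a discrete primitive of $h$ gives
\begin{equation}\label{eq:bal}
\E[h(S)\cL S]=\E\big[c_S\,(h(S-1)-h(S))\big].
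\end{equation}

\section{Properties of the Near Fixed Point}\label{sec:fp}

The results of this section are deterministic and are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:f}
The function $f$ is nondecreasing and convex, $f(n)-f(n-1)=\lambda d$, and $f(x)\le n\lambda(x/n)^d$ on $[0,n]$. If $d\le n/8$ and $x\ge n/4$, then
\begin{equation}\label{eq:logder}
f'(x)/f(x)=(d/x)\big(1+O(d/n)\big),
\end{equation}
and for all $y$,
\begin{equation}\label{eq:rem}
0\le f(y)-f(x)-f'(x)(y-x)\le\frac{8d}n\,(y-x)\big(f(y)-f(x)\big).
\end{equation}
\end{lemma}

In the next two lemmas and in Section \ref{sec:est}, we assume that \eqref{eq:A} holds and that the sequence is fast or slow. Put
\[
v^2=d^{k-1}q_k,\qquad \kappa_n=\frac{v^2}{\sigma^2},\qquad \Phi_n(x)=\frac{f(q_k+v^2x/\sigma)-q_{k+1}}{\sigma}.
\]
By Definition \ref{def:reg}, $\kappa_n\to\kappa$ in each regime.

\begin{lemma}\label{lem:scales}
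We have $q_k\ge n/3$, $q_{k+1}\le ne^{-u}\le n/e$ and $\sum_{i\ge0}d^i\sqrt{q_{k+1+i}}\le C\sqrt{q_{k+1}}$. Moreover $k^2d^{k-1}/n\to0$ and $k\sigma/n\to0$.
\end{lemma}

It follows that $n\le3v^2\le C\sigma^2$, and that $T_n=d^{k-1}\mu_{n,k}/\kappa_n$ diverges exactly in the slow case.

\begin{lemma}\label{lem:Phi}
In (G) and (E), $\Phi_n\to\Phi$ locally uniformly, where $\Phi(x)=(1-\kappa)x$ in (G) and $\Phi(x)=p(e^x-1)$ in (E). In (R), $\Phi_n(x)\to0$ for $x<1$ and $\Phi_n(x)\to\infty$ for $x>1$. Also $q_{k+1}/\sigma\to p$ in (E) and $q_{k+1}/\sigma\to0$ in (R).
\end{lemma}

\begin{lemma}\label{lem:dict}
Let $d\to\infty$ and $\ep\to0$. Up to passing to subsequences, one of (a)--(c) holds if and only if \eqref{eq:A} holds and the sequence is fast. Case (c) with $\alpha<\infty$ is regime (R) with $\kappa=\alpha^2$. If $\alpha=\infty$, the regime is (G) with $\kappa=1$ and $p_n\to0$.
\end{lemma}

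\section{Preliminary estimates in equilibrium}\label{sec:est}

We begin with the covariance bound on which the rest of the paper depends.

\begin{lemma}\label{lem:cov}
If $d\ge3$, then for every $j\ge1$,
\[
\Var(Q_j)+\Cov(Q_j,F_j)\le\Var(S_j)+\Cov(S_j,F_j)\le4nd^{j-1}.
\]
\end{lemma}

\begin{proof}
Let $c_j=\Cov(X,Q_j)$. The identity $\E\cL(XV_j)=0$ reads
\[
c_j+\Cov(V_j,Q_1)=\Cov(X,F_{j-1})+2\E Q_j .
\]
For $j=1$ it gives $c_1=n\lambda$. By Lemma \ref{lem:f}, $dQ_{j-1}-F_{j-1}$ is increasing, so association gives $c_j\le dc_{j-1}+2n$ for $j\ge2$. Thus $c_j+n\le d(c_{j-1}+n)$ and $c_j\le2nd^{j-1}$.

Next, $\E\cL(S_j^2)=0$ reads
\[
\Cov(S_j,F_j)+\Cov(S_j,Q_1)=\Cov(S_j,Q_{j+1})+\E(Q_1-Q_{j+1}).
\]
Add $\Var(S_j)$ to both sides. By association,
\[
\Var(S_j)+\Cov(S_j,F_j)\le\Cov(S_j,X)+n=\sum_{i\le j}c_i+n\le4nd^{j-1}.
\]
The first inequality of the lemma also follows from association.
\end{proof}

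For $1\le j<k$ write $\Delta_j=a_jz_j+R_j$, where $a_j=f'(q_j)$. Such $j$ exist only if $k\ge2$, and then $kd/n\to0$. By \eqref{eq:logder}, $a_j=d(q_{j+1}/q_j)(1+O(d/n))$. Hence, uniformly in $j<k$,
\begin{equation}\label{eq:prod}
a_j\ge d/4,\qquad a_1\cdots a_j=(1+o(1))\,d^jq_{j+1}/n .
\end{equation}

\begin{lemma}\label{lem:lin}
For $j\le k$ we have $0\le\E z_j\le Cjd^{j-1}$ and $\E z_j^2+\E S_j^2\le Cnd^{j-1}$. For $j<k$,
\[
\E|R_j|\le Cd^j,\qquad \E\Delta_j^2\le Cnd^j,\qquad \E|z_j|\le C\sqrt{nd^{j-2}} .
\]
\end{lemma}

\begin{proof}
Let $m_j=\E Q_j$. Jensen's inequality gives $m_{j+1}\ge f(m_j)$, so $m_j\ge q_j$ by induction. For $j<k$, apply \eqref{eq:rem} with $x=m_j$, $y=Q_j$ and use Lemma \ref{lem:cov}. This gives $m_{j+1}-f(m_j)\le Cd^j$, and hence $\E z_{j+1}\le f'(n)\E z_j+Cd^j$. Since $f'(n)\le d(1+Cd/n)$ and $kd/n\to0$, the bound on $\E z_j$ follows. The second moment bounds follow from it, Lemma \ref{lem:cov} and $k^2d^{k-1}\ll n$.

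In the same way, for $j<k$,
\[
\E[z_j\Delta_j]=\Cov(Q_j,F_j)+\E z_j\,\E z_{j+1}\le Cnd^{j-1}.
\]
Now use $0\le R_j\le(8d/n)z_j\Delta_j$, $\Delta_j^2\le f'(n)z_j\Delta_j$ and $a_j(z_j^+)^2\le z_j\Delta_j$, together with $\E|z_j|\le2\E z_j^+$.
\end{proof}

We now introduce the scaled variables
\[
D=\frac{\sigma z_k}{v^2},\qquad \tD=\frac{\sigma S_k}{v^2},\qquad B=\frac{z_{k+1}}\sigma,\qquad B'=\frac{V_{k+2}}\sigma .
\]
Then $\Delta_k/\sigma=\Phi_n(D)$, and
\begin{equation}\label{eq:Ysplit}
Y_n=X/\sigma=\kappa_n\tD+B+B' .
\end{equation}

\begin{lemma}\label{lem:D}\hfill
\begin{enumerate}[(i)]
\item $\E|D|+\E|\Phi_n(D)|\le C$ and $\E|\tD-D|\to0$.
\item $D^+$ is UI, and $D$ is UI if $y_*=-\infty$. The same holds for $\tD$.
\item In (G) and (E), $\Phi_n(D)$ is UI.
\item In (R), $\PP(\tD>1+\delta)\to0$ and $\E[|\Phi_n(D)|;\tD\le1-\delta]\to0$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
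In every regime $\sigma^2\le2nd^k+d^{2k}$. So Lemma \ref{lem:lin} gives
\[
(\E|\tD-D|)^2\le\frac{C\sigma^2}{nd^{k+1}}\le C\Big(\frac1d+\frac{d^{k-1}}n\Big)\to0,\qquad 0\le\E D\le\frac{Ck\sigma}n\to0 .
\]
Lemma \ref{lem:cov} with $j=k$, divided by $v^2$, gives $\kappa_n\Var(D)+\Cov(D,\Phi_n(D))\le12$. The functions $\Phi_n$ are nondecreasing, vanish at $0$ and are uniformly bounded on $[-\frac12,\frac12]$. Hence $\E|\Phi_n(D)|\le C+2\E[D\Phi_n(D)]$. As $\E D\to0$, we conclude that
\begin{equation}\label{eq:energy}
\E[DH_n(D)]\le C,\qquad\text{where }H_n(x)=\kappa_nx+\Phi_n(x),
\end{equation}
and that $\E|\Phi_n(D)|\le C$. For $A>0$, \eqref{eq:energy} implies
\[
\E[D;D>A]\le\frac C{H_n(A)},\quad \E[|D|;D<-A]\le\frac C{|H_n(-A)|},\quad \E[|\Phi_n(D)|;|D|>A]\le\frac CA .
\]
With Lemma \ref{lem:Phi} these give (ii), (iii) and the first claim of (iv). Since $\E|D|\le2\E D^+$, they also complete (i).

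In (R), $\Phi_n(D)=F_k/\sigma-o(1)$ and $\E F_k\le C\sigma$. The function $\tD-D$ is increasing, so by association
\[
\E[F_k/\sigma;\tD\le1-\delta]\le\Phi_n(1-\delta/2)+o(1)+C\,\PP(\tD-D<-\delta/2)\to0. \qedhere
\]
\end{proof}

The next lemma shows that the levels above $k+1$ do not contribute.

\begin{lemma}\label{lem:top}
The variables $B$ are tight, and $\sum_{j\ge k+2}|z_j|/\sigma\pto0$. If $\E|\Phi_n(D)|\to0$ and $q_{k+1}\ll\sigma^2$, then also $B\pto0$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\{Q_{k+1}>n/2\}$. We first show that $\PP(\mathcal B)\to0$. We have $\E Q_{k+1}=q_{k+1}+\sigma\E\Phi_n(D)\le ne^{-u}+o(n)$. Along subsequences with $u\to\infty$, use Markov's inequality. Along subsequences with $u$ bounded, use Chebyshev's inequality and $\Var(Q_{k+1})\le4nu/\ep=o(n^2)$.

By convexity, $f$ has Lipschitz constant at most $4f(3n/4)/n\le4(3/4)^d$ on $[0,n/2]$. Also, chords of $f$ in $[0,n]$ with one end in $[0,n/2]$ have slope at most $2$. So
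\begin{equation}\label{eq:chord}
|\Delta_j|\le\big(4(3/4)^d+2\cdot\one_{\mathcal B}\big)|z_j|,\qquad j\ge k+1.
\end{equation}

Let $\Pi_j$ be Poisson with mean $q_j$, and put $\omega_j(x)=\E|x-\Pi_j|$. This function is convex, $1$-Lipschitz and linear between integers. It satisfies $\omega_j(x)\ge|x-q_j|$ and $\omega_j(q_j)\le\sqrt{q_j}$. Its second difference at an integer $x$ is $2\PP(\Pi_j=x)$, and
\[
x\,\PP(\Pi_j=x)=q_j\PP(\Pi_j=x-1)\le\sqrt{q_j}.
\]
Write $\nabla\omega_j(x)=\omega_j(x+1)-\omega_j(x)$. Since $Q_j$ decreases at rate at most $Q_j$,
\begin{align*}
\cL\omega_j(Q_j)&\le(-z_j+z_{j+1}+\Delta_{j-1}-\Delta_j)\nabla\omega_j(Q_j)+2\sqrt{q_j}\\
&\le-\omega_j(Q_j)+|z_{j+1}|+|\Delta_{j-1}|+|\Delta_j|+3\sqrt{q_j}.
\end{align*}
The second step uses the convexity bound $-z_j\nabla\omega_j(Q_j)\le\omega_j(q_j)-\omega_j(Q_j)$.

Let $K=\min\{d,\PP(\mathcal B)^{-1/2}\}\to\infty$ and $\Psi=\sum_{i\ge0}K^i\omega_{k+1+i}(Q_{k+1+i})$. Summing the last display, and using \eqref{eq:chord} and Lemma \ref{lem:scales}, we get
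\[
\cL\Psi\le-\tfrac12\Psi+4K\one_{\mathcal B}\Psi+|\Delta_k|+C\sqrt{q_{k+1}}.
\]
Fix $A>0$. The function $\log(A\sigma+\Psi)$ grows at most linearly in $\|Q\|_1$, so it is integrable. By concavity, $0=\E\cL\log(A\sigma+\Psi)\le\E[\cL\Psi/(A\sigma+\Psi)]$. Therefore
\[
\E\frac{\Psi}{A\sigma+\Psi}\le8\,\PP(\mathcal B)^{1/2}+\frac CA\Big(\E|\Phi_n(D)|+\frac{\sqrt{q_{k+1}}}\sigma\Big).
\]
So $\Psi/\sigma$ is tight, and it tends to $0$ in probability under the additional hypothesis. Finally, $|z_{k+1}|\le\Psi$ and $\sum_{j\ge k+2}|z_j|\le\Psi/K$.
\end{proof}

By \eqref{eq:Ysplit}, $Y_n(0)$ is tight. To integrate over time we need estimates in the mean, and association supplies them.

\begin{lemma}\label{lem:UI}\hfill
\begin{enumerate}[(i)]
\item For every $M$, $\E[|B'|;|B+B'|\le M]\to0$.
\item Let $y_*>-\infty$ and $\delta>0$. Then $\PP(Y_n<y_*-\delta)\to0$, and $\tD\one\{Y_n\ge y_*+\delta\}$ is UI.
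\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal O=\{|B'|>1,\ BB'<0\}$. By association,
\[
\E[|B|;\mathcal O]=\E[B^+;B'<-1]+\E[B^-;B'>1]\le\PP(|B'|>1)\,\E|B|=o(1)\,\E|B| .
\]
Let $\chi(x)=\max(-1,\min(x,1))$. Then \eqref{eq:bal} with $S=V_{k+1}$ and $h=\chi(\cdot/\sigma)$ gives
\[
\E[B\chi(B+B')]\le\E|\Phi_n(D)|+n/\sigma^2\le C .
\]
Since $B\chi(B+B')\ge|B|-2|B|\one_{\mathcal O}-4$, we get $\E|B|\le C$ and $\E[|B|;\mathcal O]\to0$. If $|B+B'|\le M$ and $|B'|>M+1$, then $\mathcal O$ occurs and $|B'|\le|B|+M$. On $\{|B'|\le M+1\}$ we use bounded convergence.

(ii) Here $\kappa=0$ and $q_{k+1}/\sigma\to-y_*$. The first claim follows from \eqref{eq:Ysplit} and $B\ge-q_{k+1}/\sigma$. For the second, let $h=(\tD+A)^-$ with $A\ge2$. This is a decreasing function of $S_k$, with increments of size at most $\sigma/v^2\to0$. We have $\cL S_k=Q_{k+1}-F_k-z_1$, and $\E[z_1h]\le0$ by association. So \eqref{eq:bal} gives
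\[
\E[hQ_{k+1}]/\sigma\le\E[hF_k]/\sigma+(n/v^2)\PP(\tD<1-A)\le\E[hF_k]/\sigma+C/A .
\]
Using $h\le(D+A)^-+(\tD-D)^-$ and association,
\[
\E[hF_k]/\sigma\le\big(\Phi_n(-A)+q_{k+1}/\sigma\big)\E|D|+\E[F_k/\sigma]\,\E|\tD-D|\le Ce^{-A}+o(1).
\]
If $h>0$ and $Y_n\ge y_*+\delta$, then $\tD<0$, and \eqref{eq:Ysplit} shows that $Q_{k+1}/\sigma\ge\delta/3$ or $B'\ge\delta/3$. By association, $\E[h;B'\ge\delta/3]\le\E h\,\PP(B'\ge\delta/3)\to0$. Hence $\limsup_n\E[h;Y_n\ge y_*+\delta]\le C/(A\delta)$. Since $\tD^+$ is UI, this proves the claim.
\end{proof}

We close the section with a semimartingale decomposition. From here on, $\tD(t)$ and similar symbols denote values at the physical time $T_nt$.

\begin{lemma}\label{lem:decomp}
There are martingales $M_n\Rightarrow\sqrt2W$ with $\E M_n(t)^2\le Ct$ such that
\[
Y_n(t)=Y_n(0)-\int_0^t\tD(s)\,ds+M_n(t)+\mathcal E_n(t),
\]
where $\mathcal E_n\pto0$ locally uniformly.
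\end{lemma}

\begin{proof}
Let $w_0=1$, $w_j=(a_1\cdots a_j)^{-1}$, $w=\sum_{j=0}^{k-1}w_j$ and $U=\sum_{j=1}^{k-1}w_jS_j$. By \eqref{eq:prod}, $w_j\le Cd^{-j}$, $w\to1$ and $w_{k-1}\sim n/v^2$. In \eqref{eq:drift} the sum telescopes, and
\[
\cL(wX-U)=-w_{k-1}z_k+\sum_{j=1}^{k-1}w_jR_j .
\]
Multiply by $T_n/\sigma=\sigma/n$. The first term becomes $-(1+o(1))D$, which differs from $-\tD$ by $o(1)$ in $L^1$. The second has $L^1$ norm at most $Ck\sigma/n\to0$, by Lemma \ref{lem:lin}.

Let $M_n$ be the martingale part of $(X-U/w)/\sigma$ on the time scale $T_n$. Its jumps have size $(1+o(1))/\sigma$ and occur at rate $T_n(n\lambda+Q_1)$. So $\langle M_n\rangle_t\to2t$ in $L^1$, and $M_n\Rightarrow\sqrt2W$ by the martingale central limit theorem \cite[Theorem 7.1.4]{EK}.

It remains to bound $U$. Lemma \ref{lem:lin} gives $\E U^2\le Cn/d^2$ and $\E(\cL U)^2\le Cn/d$. The jumps of $U$ are at most $C/d$. So in physical time its predictable quadratic variation grows at rate at most $\gamma=Cn/d^2$. It\^o's formula for $U^2$ and Doob's inequality give, over a physical time interval of length $\tau$,
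\[
\E\sup U^2\le\E U^2+2\tau\,\E|U\cL U|+4(\gamma\tau\,\E U^2)^{1/2}+\gamma\tau\le Cn(1+\tau)/d .
\]
For $\tau=T_nt$ this is $o(\sigma^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:slow}}\label{sec:slow}

Throughout this section the sequence is slow, so $T_n\to\infty$.

\begin{lemma}\label{lem:tight}
The stationary processes $Y_n$ are C-tight.
\end{lemma}

\begin{proof}
Time integrals of stationary processes with UI marginals are C-tight. If $y_*=-\infty$, the claim therefore follows from Lemmas \ref{lem:D} and \ref{lem:decomp}.

Let $y_*>-\infty$ and fix $\delta>0$. By Lemma \ref{lem:UI}(ii), the processes
\[
\Xi_n(t)=Y_n(t)-\int_0^t\tD^-(s)\one\{Y_n(s)<y_*+\delta\}\,ds
\]
are C-tight. Fix $t_0>1$. For small $h<1$, with probability close to one for all large $n$, $\Xi_n$ oscillates by at most $\delta$ on subintervals of $[0,t_0]$ of length $h$. The process $Y_n-\Xi_n$ is continuous, nondecreasing, and constant while $Y_n\ge y_*+\delta$. So on that event
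\[
Y_n(s)-\delta\le Y_n(t)\le\max\{Y_n(s),y_*+\delta\}+\delta,\qquad s\le t\le (s+h)\wedge t_0 .
\]
If $Y_n(t)<y_*-2\delta$ for some $t\in[1,t_0]$, the left inequality forces $Y_n<y_*-\delta$ on all of $[t-h,t]$. By Lemma \ref{lem:UI}(ii) and Fubini's theorem, this has vanishing probability. Otherwise $Y_n$ oscillates by at most $4\delta$ on subintervals of $[1,t_0]$ of length $h$. By stationarity this suffices.
\end{proof}

The occupation measures $\Lambda_n(ds,dx)=ds\,\delta_{\tD(s)}(dx)$ are tight on bounded time intervals, because $\E|\tD|\le C$. Pass to a subsequence along which $\mu_{n,2}$ converges and
\[
(Y_n,M_n,\Lambda_n)\Rightarrow\big(Y,\sqrt2W,ds\,\Lambda_s(dx)\big).
\]
The martingale property passes to the limit, so $W$ is a Brownian motion for the filtration generated by $(Y,W)$.

\begin{lemma}\label{lem:avg}
Almost surely, $\int x\,\Lambda_s(dx)=\phi(Y(s))$ for almost every $s$ with $Y(s)\in J$. If $k_n\ge2$, then $\Lambda_s=\delta_{\phi(Y(s))}$ for almost every such $s$.
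\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\R)$ have primitive $\hat g$. The variable $\tD$ jumps by $\pm\sigma/v^2\to0$. Taylor's formula, \eqref{eq:drift} and \eqref{eq:Ysplit} give
\begin{equation}\label{eq:fastgen}
\kappa_n\cL\hat g(\tD)=\theta_ng'(\tD)+g(\tD)\big(Y_n-\kappa_n\tD-\Phi_n(D)-B'-z_1/\sigma\big)+O(\sigma/v^2),
\end{equation}
where $\theta_n=(n\lambda-F_k+Q_1-Q_{k+1})/(2v^2)$. The variables $\theta_n$ are bounded and converge in probability to a constant $\theta$. If $k_n\ge2$ then $\theta=0$. If $k_n\equiv1$ then $\theta=1-\lim\mu_{n,2}>0$, and this equals $1$ in (E) and (R) because $q_2=O(\sigma)$.

Integrate \eqref{eq:fastgen} over $[0,t]$. The left side becomes $\kappa_nT_n^{-1}[\hat g(\tD(t))-\hat g(\tD(0))]$ minus a martingale with second moment at most $Ct/T_n^2$. So it tends to $0$. On the right, $\E|z_1|/\sigma\le CT_n^{-1/2}\to0$. The term $g(\tD)B'$ is negligible by Lemma \ref{lem:UI}(i), since $B+B'$ is bounded when $Y_n$ is bounded and $g(\tD)\ne0$.

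In (G) and (E), Lemmas \ref{lem:Phi} and \ref{lem:D}(i),(iii) let us replace $g(\tD)\Phi_n(D)$ by $g(\tD)\Phi(\tD)$. Let $t$ and $g$ range over countable dense sets. We find that, for almost every $s$ and with $y=Y(s)$,
\begin{equation}\label{eq:inv}
\int\big[\theta g'(x)+(y-\kappa x-\Phi(x))g(x)\big]\Lambda_s(dx)=0\qquad\text{for all }g\in C_c^\infty(\R).
\end{equation}
Let $y\in J$. If $\theta=0$, then $\Lambda_s$ is the point mass at the root of $\kappa x+\Phi(x)=y$, which is $\phi(y)$. If $\theta>0$, then $\kappa=0$ and \eqref{eq:inv} says that $\theta\Lambda_s'=(y-\Phi)\Lambda_s$ in the sense of distributions. In (G), $\Lambda_s$ is then normal with mean $y$. In (E) its density is proportional to $\exp((y+p)x-pe^x)$. Thus $pe^x$ has the Gamma$(y+p,1)$ law, and the mean of $x$ is $\psi(y+p)-\log p$.

In (R), $\Lambda_s$ is carried by $(-\infty,1]$, by Lemma \ref{lem:D}(iv). Let $I_s(g)$ be the left side of \eqref{eq:inv} with $\Phi=0$. Since $\Phi_n\ge-q_{k+1}/\sigma\to0$, we get $I_s(g)\ge0$ for $g\ge0$. Now let $g(1)=0$. Multiply $g$ by a smooth $[0,1]$-valued cutoff that equals $1$ on $(-\infty,1+\delta]$ and $0$ on $[1+2\delta,\infty)$. This does not change $I_s(g)$. For the new function, Lemma \ref{lem:D}(i),(iv) give $\limsup_n\E|g(\tD)\Phi_n(D)|\le C\delta$, with $C$ independent of $\delta$. Hence, for almost every $s$,
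\[
I_s(g)=0\ \text{ if }g(1)=0,\qquad I_s(g)\ge0\ \text{ if }g\ge0 .
\]
If $\theta=0$, the first relation shows that $(y-\kappa x)\Lambda_s(dx)$ vanishes off $\{1\}$. The second then excludes an atom at $1$ when $y<\kappa$. So $\Lambda_s=\delta_{\phi(y)}$. If $\theta=1$ and $\kappa=0$, the first relation shows that $\Lambda_s$ has density proportional to $e^{yx}$ on $(-\infty,1)$. A test function with $g(1)=0$ and $g'(1)=1$ shows that there is no atom at $1$. So the mean is $1-1/y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
(i) The limit $Y$ is stationary, and it takes values in $\bar J$ by Lemma \ref{lem:UI}(ii). By Lemma \ref{lem:decomp}, $\int_0^\cdot\tD\,ds$ converges to $A=Y(0)+\sqrt2W-Y$. Since $\tD^+$ is UI, $\int_0^\cdot\tD^+ds$ converges to an absolutely continuous process $A_1$. Hence $A=A_1-A_2$, with $A_2$ continuous and nondecreasing. So $Y$ is a continuous semimartingale with quadratic variation $2t$. By the occupation formula it spends zero time at $y_*$.

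For $g\in C_c(J)$ the variables $g(Y_n)\tD$ are UI. So Lemma \ref{lem:avg} gives $\int_0^tg(Y)\,dA=\int_0^tg(Y)\phi(Y)\,ds$. Thus $dA=\phi(Y)\,ds$ on $\{Y>y_*\}$, while $dA=-dA_2$ on $\{Y=y_*\}$. This is \eqref{eq:sde}.

The law of $Y(0)$ does not charge $y_*$. By stationarity and It\^o's formula, $\E[g'(Y(0))-\phi(Y(0))g(Y(0))]=0$ for $g\in C_c^\infty(J)$. Hence $Y(0)\sim\pi$. By uniqueness for \eqref{eq:sde}, the whole sequence converges.

By Lemmas \ref{lem:lin} and \ref{lem:top}, $\sum_{j\ne k,k+1}|z_j|/\sigma\pto0$. So \eqref{eq:ssc} reduces to $\kappa_nD-\kappa\phi(Y_n)\pto0$. This is clear if $\kappa=0$. If $\kappa>0$, then $k_n\ge2$ and $J=\R$. Lemma \ref{lem:avg} then gives $\E\int_0^1\min(|\tD-\phi(Y_n)|,1)\,ds\to0$, and we conclude by stationarity.

(ii) Fix $\delta>0$. Let $Q'$ be a stationary system conditioned on $|Y_n'(0)-y|<\delta$. The probability of this event tends to $\pi((y-\delta,y+\delta))>0$. So $Q'$ still satisfies \eqref{eq:ssc}, and $Y_n'$ converges to a solution of \eqref{eq:sde} that starts within $\delta$ of $y$. That solution stays within $\delta$ of the solution started at $y$.

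Both coordinates of $\xi_n$ are nondecreasing, so $\|\xi_n(y)-\xi_n(y')\|_1=|y-y'|$. Drive $Q$ and $Q'$ by the same clocks. Then Lemma \ref{lem:basic}(i) gives $\PP(\sup_t|Y_n(t)-Y_n'(t)|>2\delta)\to0$. Letting $\delta\to0$ proves the convergence. The last assertion holds because $\xi_n(0)=0$ and $\sigma_n\gg\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{thm:fast}}\label{sec:fast}

We use the following special case of the three fluctuation theorems in \cite[Section 2]{BBD}.

\begin{theorem}[\cite{BBD}]\label{thm:BBD}
Assume the hypotheses of Theorem \ref{thm:fast}, with $\alpha<\infty$. Let the initial states be deterministic with $Z_n(0)\to(x_1,x_2,0,\dots)$ in $\ell_1$, where $x_1\le\alpha$ in case (c). Then $Z_n\Rightarrow(Z_1,Z_2,0,\dots)$ as $\ell_2$-valued processes, where $(Z_1,Z_2)$ is the pathwise unique solution of \eqref{eq:2d} started at $(x_1,x_2)$.
\end{theorem}

In case (c), the next lemma also follows from \cite{Br}.

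\begin{lemma}\label{lem:uniq}
Equation \eqref{eq:2d} has at most one invariant law.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be stationary solutions driven by the same $W$. Put $x=Z_1-Z_1'$ and $y=x+Z_2-Z_2'$. Then $dy=-x\,dt$ and $dx=(y-2x)dt-d(\eta-\eta')$. In all cases $x\,d(\eta-\eta')\ge0$. Hence $d(x^2+y^2)\le-4x^2dt$, and $\int_0^\infty x^2dt<\infty$ almost surely. Averaging over time shifts shows that the stationary processes $Z_1$ and $Z_1'$ have the same law.

Now $\eta$ is a functional of the path of $Z_1$; in (c) it is a multiple of the local time at $\alpha$. Also $Z_2(t)-\int_0^te^{s-t}d\eta(s)=e^{-t}Z_2(0)\to0$. So the law of the process $Z_1$ determines the invariant law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
By Lemma \ref{lem:dict} we may assume that the sequence is fast. Then $k=1$ and $\sigma^2/n\to1/\kappa$. By Lemmas \ref{lem:D} and \ref{lem:top}, $(Z_{n,1}(0),Z_{n,2}(0))$ is tight and $\sum_{j\ge3}|Z_{n,j}(0)|\pto0$. Let $\nu$ be a subsequential limit law of the pair.

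Suppose $\alpha<\infty$. In case (c) we have $Z_{n,1}=(\alpha+o(1))D$, so Lemma \ref{lem:D}(iv) shows that $\nu$ is carried by $\{x_1\le\alpha\}$. Use the Skorohod representation for the initial states and apply Theorem \ref{thm:BBD} conditionally on them. The stationary processes then converge to the solution of \eqref{eq:2d} with initial law $\nu$. So $\nu$ is invariant.

Suppose $\alpha=\infty$. Then $\kappa=1$, $\Phi=0$ and $q_2=p_nd\ll\sigma^2$. Lemmas \ref{lem:D}(iii) and \ref{lem:top} give $B\pto0$, so $Y_n-D\pto0$ at fixed times. Since $D=\tD$ is UI, Lemma \ref{lem:decomp} shows that $Y_n$ is C-tight, and that its limits are stationary solutions of $dY=-Ydt+\sqrt2\,dW$. So $\nu=N(0,1)\otimes\delta_0$, which is again invariant.

In both cases Lemma \ref{lem:uniq} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBD} S. Bhamidi, A. Budhiraja and M. Dewaskar, Near equilibrium fluctuations for supermarket models with growing choices, \emph{Ann. Appl. Probab.} 32 (2022), 2083--2138; arXiv:2006.03621.
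\bibitem{Br} A. Braverman, Steady-state analysis of the join-the-shortest-queue model in the Halfin--Whitt regime, \emph{Math. Oper. Res.} 45 (2020), 1069--1103.
\bibitem{BFL} G. Brightwell, M. Fairthorne and M. J. Luczak, The supermarket model with bounded queue lengths in equilibrium, \emph{J. Stat. Phys.} 173 (2018), 1149--1194.
\bibitem{BL} G. Brightwell and M. J. Luczak, The supermarket model with arrival rate tending to one, arXiv:1201.5523.
\bibitem{Ce} E. C\'epa, Probl\`eme de Skorohod multivoque, \emph{Ann. Probab.} 26 (1998), 500--532.
\bibitem{EG} P. Eschenfeldt and D. Gamarnik, Join the shortest queue with many servers. The heavy-traffic asymptotics, \emph{Math. Oper. Res.} 43 (2018), 867--886.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Gr} C. Graham, Functional central limit theorems for a large network in which customers join the shortest of several queues, \emph{Probab. Theory Related Fields} 131 (2005), 97--120.
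\bibitem{HW} S. Halfin and W. Whitt, Heavy-traffic limits for queues with many exponential servers, \emph{Oper. Res.} 29 (1981), 567--588.
\bibitem{Ha} T. E. Harris, A correlation inequality for Markov processes in partially ordered state spaces, \emph{Ann. Probab.} 5 (1977), 451--454.
\bibitem{Ka} E. Yu. Kalimulina, Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing, arXiv:2611.22569.
\bibitem{Ku} T. G. Kurtz, Averaging for martingale problems and stochastic approximation, in \emph{Applied Stochastic Analysis}, Springer, 1992, 186--209.
\bibitem{LY1} X. Liu and L. Ying, A simple steady-state analysis of load balancing algorithms in the sub-Halfin--Whitt regime, arXiv:1804.02622.
\bibitem{LY2} X. Liu and L. Ying, On universal scaling of distributed queues under load balancing, arXiv:1912.11904.
\bibitem{LM} M. J. Luczak and C. McDiarmid, On the maximum queue length in the supermarket model, \emph{Ann. Probab.} 34 (2006), 493--527.
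\bibitem{MBLW} D. Mukherjee, S. C. Borst, J. S. H. van Leeuwaarden and P. A. Whiting, Universality of power-of-$d$ load balancing in many-server systems, \emph{Stoch. Syst.} 8 (2018), 265--292.
\bibitem{VCM} S. M. Varma, F. Castro and S. T. Maguluri, Power-of-$d$ choices load balancing in the sub-Halfin--Whitt regime, arXiv:2208.07539.
\bibitem{You} W. You, Routing information and stationary limits in many-server load balancing, arXiv:2611.19766.
\bibitem{ZBM} Z. Zhao, S. Banerjee and D. Mukherjee, Many-server asymptotics for join-the-shortest queue in the super-Halfin--Whitt scaling window, arXiv:2106.00121.
\end{thebibliography}

\appendix
\section{Proofs of results in Section \ref{sec:fp} and of Corollary \ref{cor:HW}}\label{app}

\subsection{Proof of Lemma \ref{lem:f}}
The function $f$ is a product of nonnegative, nondecreasing convex functions. The first assertions follow from this and the definition. For $x>d-1$ we have $r:=f'(x)/f(x)=\sum_{i<d}(x-i)^{-1}$. This gives \eqref{eq:logder} and $r\le8d/n$. Since $f$ is log-concave, $f(y)\le f(x)e^{r(y-x)}$. As $e^t(1-t)\le1$, we get $f(y)(1-r(y-x))\le f(x)$. This rearranges to
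\[
f(y)-f(x)-f'(x)(y-x)\le r(y-x)\big(f(y)-f(x)\big).
\]
The left side is nonnegative by convexity. \qed

\subsection{Proof of Lemma \ref{lem:scales}}
Since $d^{k-1}<1/\ep$, \eqref{eq:A} gives $k^2d^{k-1}/n\to0$. The bound $\mu_{j+1}\le\mu_j^d$ gives $\mu_{k+1}\le e^{-u}$ and $\mu_{k+1+i}\le\mu_{k+1}e^{1-d^i}$. This proves the estimate on the series. The bound $\mu_k\ge1/3$ is trivial if $k=1$.

Suppose $d\ll n$, which is automatic if $k\ge2$. Then $kd/n\to0$. Integrating \eqref{eq:logder} gives
\begin{equation}\label{eq:logbeta}
\log\beta_n(x)=\big(1+O(d/n)\big)\,d\log x,\qquad 1/4\le x\le1 .
\end{equation}
By induction, $-\log\mu_j=(1+o(1))\ep d^{j-1}$ uniformly in $j\le k+1$. The induction stays in the range of \eqref{eq:logbeta} because $\ep d^{k-1}<1$. In particular $\mu_k\ge1/3$, and
\begin{equation}\label{eq:logmu}
\log\mu_{k+1}\sim-u\qquad\text{if }d\ll n .
\end{equation}

If $p_n$ is bounded, then $u\to\infty$. Otherwise, along a subsequence, $d^k=u/\ep\ll n$, and \eqref{eq:logmu} would give $p_n\to\infty$. In particular $L\to\infty$ if $p_n\to0$.

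Finally, by \eqref{eq:A} it suffices to show that $\sigma^2\le Cn/\ep$. We have $d^{2k}(\rho_n+p_n)\le(n/\ep)(1+ue^{-u})$, which settles (G) and (E). In (R), if $L\ge u/2$ then $\sigma^2\le4/\ep^2\ll n/\ep$. If $L<u/2$, then $e^{-u/2}<p_n\le ne^{-u}/d^k$. So $\sigma^2\le d^{2k}\le(u/\ep)ne^{-u/2}\le n/\ep$. \qed

\subsection{Proof of Lemma \ref{lem:Phi}}
By monotonicity it suffices to prove pointwise convergence, and we may pass to subsequences. Let $\ell=d^k/\sigma$, so that $q_{k+1}/\sigma=p_n\ell$. Let $x_n=q_k+v^2x/\sigma=q_k(1+xd^{k-1}/\sigma)$, and note that $d^{k-1}/\sigma\le C(d^{k-1}/n)^{1/2}\to0$. If $p_n\to0$ and $\rho_nL^2\to\infty$, then $\ell=o(L)$, and $p_n\le e^{-L}$ gives $\kappa=1$.

Suppose first that $d\ll n$. Then \eqref{eq:logder} gives
\[
\Phi_n(x)=p_n\ell\big(e^{\ell(x+o(1))}-1\big).
\]
In the first alternative of (G), $\ell\to0$ and $p_n\ell^2=1-\kappa_n$. In the second, $|\Phi_n(x)|\le e^{-L+o(L)}$. In (E), $\ell=1$. If $p_n\to0$, then by \eqref{eq:logmu},
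\[
\log(1/p_n)=-\log\mu_{k+1}+\log u-\log(n\ep)\le(1+o(1))u,
\]
so $L\sim\log(1/p_n)$. In (R) we have $\ell=L$. Thus $p_n\ell\to0$ and $\Phi_n(x)=e^{L(x-1+o(1))}-o(1)$. This proves the lemma when $d\ll n$.

Suppose now that $\liminf d/n>0$. Then $k=1$, $u\to\infty$, $\rho_n\to0$ and $p_n\le Ce^{-u}$, so $L\sim u$. Either we are in (G) with $\ell=o(u)$ and $\kappa=1$, or we are in (R) with $\ell\sim u$. In both cases $n/\sigma\le Cu$, $q_2/\sigma\to0$ and $d\log(x_n/n)=-u+\ell x+o(u)$. In (G), and in (R) with $x<1$, it follows that $f(x_n)/\sigma\le Cu(x_n/n)^d\to0$. In (R) with $x>1$ we have $x_n\ge n$, so $f(x_n)/\sigma\ge n\lambda/\sigma\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:dict}}
Each of (a)--(c) implies $\ep d\to\infty$, and hence $k=1$ and \eqref{eq:A}. In (a) this follows from $\beta_n'(\lambda)\ge d\beta_n(\lambda)$ and \eqref{eq:logbeta}. So assume \eqref{eq:A} and $k=1$. Then $\rho_n=n\lambda/d^2$ and $p_n/\rho_n=d\beta_n(\lambda)$. Pass to a subsequence along which all quantities below converge in $[-\infty,\infty]$.

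If $d\ll\sqrt n$, we are in (G) and $p_n/\rho_n\sim\beta_n'(\lambda)$. So $\kappa>0$ if and only if (a) holds.

Next let $\sqrt n=O(d)$ and $d\ll n$. By Lemma \ref{lem:f} and \eqref{eq:logbeta},
\[
0\le\frac{\sqrt n}d\log\frac{\rho_n}{p_n}-\alpha_n\le C\sqrt n\,\ep\,(\ep+d/n).
\]
The right side tends to $0$ if $\alpha_n$ is bounded above. So $(\sqrt n/d)\log(\rho_n/p_n)\to\alpha:=\lim\alpha_n$. If $d\sim c\sqrt n$, then $\kappa>0$ if and only if $p_n$ is bounded, that is, $\alpha>-\infty$. Here $\alpha=\infty$ means $p_n\to0$, which is (G) with $\kappa=1$.

If $d\gg\sqrt n$, then $\rho_n\to0$, and $\kappa>0$ if and only if $p_n\to0$ and $\lim\rho_nL^2>0$. For $d\ll n$ we have $\sqrt{\rho_n}\log(1/p_n)\to\alpha$, and $L\sim\log(1/p_n)$ when $p_n\to0$. For $\liminf d/n>0$ we have $p_n\to0$ and $\sqrt{\rho_n}L\sim\sqrt n\,\ep=\alpha_n+o(1)$. In both cases $\kappa>0$ if and only if $\alpha>0$, and then $\rho_nL^2\to\alpha^2$. \qed

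\subsection{Proof of Corollary \ref{cor:HW}}
Assumption \eqref{eq:A} holds, and we may pass to subsequences. Let $k\ge2$, which occurs only in case (i). If $u\le(\log n)^2$, then $d^{k+1}\le(u/\ep)^{3/2}\ll n$, so $\rho_n\to\infty$. Otherwise $p_n\to0$, $L\sim u$ and $\rho_nL^2\sim b^2d^{k-1}\mu_k\to\infty$. Either way we are in (G).

Now let $k=1$ in cases (i)--(iii). Then $1\le u\le(\frac12+o(1))\log n$, and \eqref{eq:logbeta} gives $\mu_2\sim e^{-u}$. Hence
\[
p_n\sim be^{-\zeta_n}(\log n)/u,\qquad\rho_n\sim b^2/u^2 .
\]
So $\kappa=0$ in all three cases. Case (i) is (G), case (ii) is (E) with $p=2be^{-\zeta}$, and case (iii) is (R) with $L\sim\zeta_n$. In (ii) and (iii), $n\|\mu_n\|_1=n\lambda+(1+o(1))p_nd$ and $n\ep\ll d$. Theorem \ref{thm:slow} now gives (i)--(iii). Finally, in (iv), $\alpha_n=b-\sqrt n\log d/d\to b-b/(1+2a)$. \qed

\end{document}
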